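\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\title[The second eigenvalue of the free plate]{The Bucur--Henrot problem for the second eigenvalue of the free plate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35P15; Secondary 35J40, 49Q10, 74K20}
\keywords{Free plate, biharmonic operator, isoperimetric inequality, folding, Gaussian smoothing}
\begin{document}

\begin{abstract}
We prove that two equal balls never maximize the second nontrivial eigenvalue of a free plate under tension among sets of given volume. This holds in every dimension $n\ge2$ and at every positive tension $\tau$. More generally, for every $k\ge2$ a contractible domain has a larger $k$th eigenvalue than $k$ equal balls. Thus the Bucur--Henrot theorem for membranes does not extend to plates, although the Szeg\H o--Weinberger theorem does. We also measure the failure at both ends of the range of tension. As $\tau\to\infty$, we determine the supremum of the second eigenvalue up to $o(1)$, and its excess over the value for two balls tends to zero. As $\tau\to0$, the supremum has order $\tau^{(2n-2)/(2n-1)}$, while two balls give order $\tau$. The bound at large tension combines folding with Gaussian smoothing and a truncated integral inequality. The counterexamples are chains of slightly elongated balls joined by short thin bridges.
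\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge2$ and let $\Omega\subset\R^n$ be a bounded open set with Lipschitz boundary, not necessarily connected. A free plate of shape $\Omega$ under tension $\tau>0$ has energy
\[
 \Q_\Omega(u)=\int_\Omega |D^2u|^2+\tau|\nabla u|^2,\qquad u\in H^2(\Omega).
\]
The associated operator in $L^2(\Omega)$ is $\Delta^2-\tau\Delta$ with natural boundary conditions. Its eigenvalues, repeated according to multiplicity, are
\[
 0=\omega_0(\Omega,\tau)\le\omega_1(\Omega,\tau)\le\omega_2(\Omega,\tau)\le\cdots.
\]
Let $B$ be the unit ball, and for $k\ge1$ put
\[
 \Lambda_k(\tau)=\sup_{|\Omega|=k|B|}\omega_k(\Omega,\tau),\qquad
 \omega_*(\tau)=\omega_1(B,\tau).
\]
A disjoint union of $k$ unit balls has $\omega_k=\omega_*$, so $\Lambda_k\ge\omega_*$. The choice of volume is no restriction, because $\omega_k(r\Omega,\tau)=r^{-4}\omega_k(\Omega,r^2\tau)$.

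For the free membrane, the first two maximization problems are solved. Szeg\H o \cite{Sz} and Weinberger \cite{We} proved that the ball maximizes the first nontrivial Neumann eigenvalue. Girouard, Nadirashvili and Polterovich \cite{GNP} adapted the folding method of Nadirashvili \cite{Na} to bound the second eigenvalue of a simply connected plane domain by that of two equal disks. Bucur and Henrot \cite{BH} proved that two equal balls are maximal among all domains in every dimension. Freitas and Laugesen \cite{FL} obtained the same conclusion in hyperbolic space.

For the free plate, Chasman \cite{Ch1} proved the analogue of the Szeg\H o--Weinberger theorem:
\[
 \Lambda_1(\tau)=\omega_*(\tau)\qquad(\tau>0).
\]
Buoso, Chasman and Provenzano \cite{BCP} made this inequality quantitative. Brandolini, Chiacchio and Langford \cite{BCL} bounded the higher eigenvalues by the Fourier method of Kr\"oger \cite{Kr}, which does not give the sharp membrane constant for $k=2$. To our knowledge, it has remained open whether the Bucur--Henrot theorem holds for plates, that is, whether $\Lambda_2=\omega_*$. The membrane proof does not apply, since a folded function has a crease and does not belong to $H^2$.

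Theorem~\ref{thm:main} answers this question in the negative for every tension, and shows that the inequality is restored in the limit of large tension. Let $\mu$ be the first positive Neumann eigenvalue of the Laplacian on $B$, and set
\[
 \gamma_*=\frac{2(n-1)\mu}{\mu-n+1}.
\]

\begin{theorem}\label{thm:main}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] For every $\tau>0$ and $k\ge2$ there is a contractible Lipschitz domain $\Omega$ with $|\Omega|=k|B|$ and $\omega_k(\Omega,\tau)>\omega_*(\tau)$. In particular, $\Lambda_2(\tau)>\omega_*(\tau)$.
\item[(ii)] For every $\tau>0$,
\[
 \Lambda_2(\tau)\le\mu^2+\mu\sqrt{\mu^2+\tau^2}.
\]
As $\tau\to\infty$,
\[
 \Lambda_2(\tau)=\mu\tau+\mu^2-\gamma_*+o(1),\qquad
 \Lambda_2(\tau)-\omega_*(\tau)\longrightarrow0.
\]
\item[(iii)] There are $c,C>0$, depending only on $n$, such that for $2\le k\le n$ and $0<\tau\le1$,
\[
 c\,\tau^{\vartheta_k}\le\Lambda_k(\tau)\le C\,\tau^{\vartheta_k},\qquad
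 \vartheta_k=\frac{2(n-k+1)}{2n-k+1}.
\]
In particular, $\Lambda_k(\tau)/\omega_*(\tau)\to\infty$ as $\tau\to0$.
\end{enumerate}
\end{theorem}

The proof is completed in Section~\ref{sec:final}. We do not determine the exact value of $\Lambda_2(\tau)$ at finite tension, or whether it is attained.

Part (ii) uses Weinberger's trial map. Put $J(z)=z^{1-n/2}J_{n/2}(z)$, so that $\sqrt\mu$ is the first positive zero of $J'$, and define
\[
 G(r)=J\bigl(\sqrt\mu\min\{r,1\}\bigr),\qquad
 \Phi(x)=G(|x|)\frac{x}{|x|},\qquad
 N_\lambda=|\nabla\Phi|^2-\lambda|\Phi|^2 .
\]
For $s>0$ let $P_sf(x)=\mathbb E f(x+\sqrt s\,Z)$, where $Z$ is a standard Gaussian vector in $\R^n$.

\begin{theorem}[Smoothed two-centre inequality]\label{thm:trunc}
The inequality
\begin{equation}\label{eq:trunc}
 \int_\Omega P_s\max\{N_\lambda(\cdot-a),N_\lambda(\cdot-b)\}\le0
\end{equation}
holds for all $a,b\in\R^n$ and all measurable $\Omega$ with $|\Omega|=2|B|$ in each of the following cases:
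\begin{enumerate}
\item[(a)] $\lambda=\mu$ and $s>0$;
\item[(b)] $\lambda=\mu-\gamma s$, where $0<\gamma<\gamma_*$ and $0<s<s_0(n,\gamma)$.
\end{enumerate}
\end{theorem}

\subsection*{The role of the crease}
Consider two balls that almost touch. The fundamental modes directed along their common axis can be combined evenly or oddly. In the even combination the values at the two facing points agree, so a bridge joining these points adds no membrane energy to leading order. For the plate, the fundamental mode has nonzero radial derivative at the boundary. The even combination then has opposite slopes at the two points, while the odd combination has opposite values. A short bridge therefore stiffens both combinations. A slight elongation of the balls transfers part of this gain to the transverse modes, and this gives (i).

The same crease is the obstacle to an upper bound. We remove it by applying $P_s$ with $s$ close to $1/\tau$. The bending energy created by the smoothing is then paid for, at each point, by the gradient energy that the smoothing removes. What remains to be estimated is the left side of \eqref{eq:trunc}.

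\section{Organization and notation}

Norms without a subscript are $L^2$ norms, and $|D^ju|^2$ is the sum of the squares of all ordered partial derivatives of order $j$. We write $t_+=\max\{t,0\}$. Radial functions are identified with their profiles, and primes denote radial derivatives. The coordinate vectors are $\mathbf e_1,\dots,\mathbf e_n$. The letters $c,C$ denote positive constants that may change from line to line.

The ingredients of Theorem~\ref{thm:main} are arranged as follows.
\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
Tension & Estimate & Statement\\
\midrule
all $\tau$, and $\tau\to\infty$ & upper bounds for $\Lambda_2$ & Proposition~\ref{prop:fold}, Theorem~\ref{thm:trunc}\\
$\tau\to\infty$ & expansion of $\omega_*$ & Lemma~\ref{lem:tone}\\
all $\tau$ & $\Lambda_k>\omega_*$ & Proposition~\ref{prop:chain}\\
$\tau\le1$ & order of $\Lambda_k$ & Proposition~\ref{prop:small}\\
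\bottomrule
\end{tabular}
\end{center}

\section{The folding implication}

A \emph{fold} is a map $\R^n\to\R^n$ that is the identity on a closed half-space and the reflection in its boundary on the complement. The next lemma is the balancing step of \cite{BH,FL}, in a form that allows unbounded supports.

\begin{lemma}[Balancing]\label{lem:balance}
Let $\nu_0,\nu_1\in L^1(\R^n)$ satisfy $\int\nu_0=1$ and $\int\nu_1=0$. There are $a\in\R^n$ and a map $F$, either a fold or the identity, such that $w=\Phi(F(\cdot)-a)$ satisfies $\int w\,\nu_0=\int w\,\nu_1=0$.
\end{lemma}

\begin{proof}
For a unit vector $p$, let $R_p$ be the reflection in $p^\perp$. We use the degree lemma of Karpukhin and Stern \cite[Lemma~4.2]{KS}, in the form derived in \cite[\S3.1.2]{CLL}. It states that a continuous map $\Psi:\overline B\times\overline B\to\R^n\times\R^n$ has a zero if
\begin{equation}\label{eq:degree}
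 \Psi(y,q)=(y,0)\quad(|y|=1),\qquad
 \Psi(R_py,-p)=(R_p\oplus R_p)\Psi(y,p)\quad(|p|=1).
\end{equation}

For $q\in\overline B\setminus\{0\}$ put $p=q/|q|$, $t=1/|q|-1$ and
\[
 F_q(x)=x-2(x\cdot p-t)_+\,p,
\]
and let $F_0$ be the identity. For fixed $x$, the point $F_q(x)$ depends continuously on $q$, and $|F_q(x)|\le|x|$. Define
\[
 w_{y,q}(x)=\frac1{G(1)}\Phi\Bigl(F_q(x)+\frac{y}{1-|y|}\Bigr)\quad(|y|<1),
 \qquad w_{y,q}(x)=y\quad(|y|=1).
\]
These maps are bounded by one and, for fixed $x$, continuous in $(y,q)$. By dominated convergence, $\Psi(y,q)=(\int w_{y,q}\nu_0,\int w_{y,q}\nu_1)$ is continuous. The first identity in \eqref{eq:degree} is immediate. The second follows from $F_{-p}=R_pF_p$ for $|p|=1$ and $\Phi\circ R_p=R_p\Phi$. Any zero of $\Psi$ has $|y|<1$, and gives the lemma.
\end{proof}

The next estimate rests on the Hermite expansion of a Gaussian second moment, a standard source of variance inequalities; see \cite{HK}.

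\begin{lemma}[Gaussian smoothing]\label{lem:gauss}
Let $w:\R^n\to\R^n$ be bounded and Lipschitz, let $v=P_sw$, and let $0<s\lambda\le1$. At every point,
\[
 s\Bigl(1-\frac{s\lambda}2\Bigr)|D^2v|^2+(1-s\lambda)|\nabla v|^2-\lambda|v|^2
 \le P_s\bigl(|\nabla w|^2-\lambda|w|^2\bigr).
\]
\end{lemma}

\begin{proof}
Let $H_\alpha$ be the Hermite polynomials, normalized by $\mathbb E H_\alpha(Z)^2=\alpha!$. Differentiating the Gaussian kernel gives
\[
 \mathbb E\bigl[w(x+\sqrt s\,Z)H_\alpha(Z)\bigr]=s^{|\alpha|/2}\partial^\alpha v(x).
\]
Apply Parseval's identity to $w$ and to its first derivatives:
\[
 P_s|w|^2=\sum_{j\ge0}\frac{s^j}{j!}|D^jv|^2,\qquad
 P_s|\nabla w|^2=\sum_{j\ge0}\frac{s^j}{j!}|D^{j+1}v|^2 .
\]
The right side of the claimed inequality is therefore
\[
 \sum_{j\ge0}\frac{s^{j-1}}{j!}(j-s\lambda)|D^jv|^2.
\]
The terms with $j\le2$ form the left side, and the other terms are nonnegative.
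\end{proof}

\begin{proposition}\label{prop:fold}
Let $\lambda,s>0$ with $s\lambda<1$, and put
\begin{equation}\label{eq:tau}
 \tau=\frac{1-s\lambda}{s(1-s\lambda/2)}.
\end{equation}
If a bounded Lipschitz set $\Omega$ satisfies \eqref{eq:trunc} for all $a,b$, then
\[
 \omega_2(\Omega,\tau)\le\lambda^2+\lambda\sqrt{\lambda^2+\tau^2}.
\]
\end{proposition}

\begin{proof}
Choose an eigenfunction $u_1$ for $\omega_1(\Omega,\tau)$ with $\int_\Omega u_1=0$. Apply Lemma~\ref{lem:balance} to
\[
 \nu_0=|\Omega|^{-1}P_s\mathbf 1_\Omega,\qquad \nu_1=P_s(u_1\mathbf 1_\Omega),
\]
and put $v=P_sw$. Since the kernel of $P_s$ is symmetric, the components of $v$ are orthogonal to $1$ and $u_1$ in $L^2(\Omega)$. They are smooth, so summing their Rayleigh inequalities gives
\[
 \omega_2(\Omega,\tau)\int_\Omega|v|^2\le\int_\Omega|D^2v|^2+\tau|\nabla v|^2.
\]
The map $v$ is real analytic, and it is not identically zero because $P_s$ is injective on bounded functions. Hence $\int_\Omega|v|^2>0$.

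Let $b$ be the mirror image of $a$ in the folding hyperplane, with $b=a$ if $F$ is the identity. On each side of the hyperplane $F$ is an isometry. Thus, almost everywhere,
\[
 |\nabla w|^2-\lambda|w|^2=N_\lambda(F(\cdot)-a)\le\max\{N_\lambda(\cdot-a),N_\lambda(\cdot-b)\}.
\]
Put $\theta=s(1-s\lambda/2)$, so that $1-s\lambda=\theta\tau$. Integrating Lemma~\ref{lem:gauss} over $\Omega$ and using \eqref{eq:trunc}, we obtain $\omega_2(\Omega,\tau)\le\lambda/\theta$. Finally, with $y=1-s\lambda$,
\[
 \frac\tau\lambda=\frac{2y}{1-y^2},\qquad
 \frac{\lambda}{\theta}=\frac{2\lambda^2}{1-y^2}=\lambda^2\Bigl(1+\sqrt{1+\tau^2/\lambda^2}\Bigr).
 \qedhere
\]
\end{proof}

\section{The fundamental modes of the ball}

\subsection{The membrane profile}
The function $J$ solves
\begin{equation}\label{eq:bessel}
 z^2J''+(n-1)zJ'+(z^2-n+1)J=0,
\end{equation}
and $J,J'>0$ on $(0,\sqrt\mu)$. The components of $\Phi|_B$ span the first Neumann eigenspace. In particular,
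\begin{equation}\label{eq:mean}
 \int_BN_\lambda=(\mu-\lambda)\int_BG^2 .
\end{equation}
From \eqref{eq:bessel} one obtains Weinberger's monotonicity formula \cite{We}:
\begin{equation}\label{eq:mono}
 N_\lambda'(r)=-\frac{2(n-1)}{r^3}(rG'-G)^2-2(\mu+\lambda)GG'\qquad(r>0).
\end{equation}
It holds on both sides of $r=1$, and the two values at $r=1$ agree. Thus, for $0\le\lambda\le\mu$, the function $N_\lambda$ is strictly decreasing in $r$ and belongs to $C^{1,1}(\R^n)$, with bounds uniform in $\lambda$.

Let $\psi$ be a first Neumann eigenfunction of $B$ with $\|\psi\|=1$. Its boundary values form a spherical harmonic of degree one, so $\int_{\partial B}|\nabla\psi|^2=(n-1)\int_{\partial B}\psi^2$. The identities of Rellich and Reilly read
\[
 \int_{\partial B}\bigl(|\nabla\psi|^2-\mu\psi^2\bigr)=-2\mu,\qquad
 \int_B(\Delta\psi)^2-\int_B|D^2\psi|^2=\int_{\partial B}|\nabla\psi|^2 .
\]
They give $\mu>n-1$ and
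\begin{equation}\label{eq:gamma}
 \gamma_*=\int_{\partial B}|\nabla\psi|^2=\frac{(n-1)|\partial B|\,G(1)^2}{\int_BG^2},\qquad
 \|D^2\psi\|^2=\mu^2-\gamma_* .
\end{equation}

\subsection{The fundamental tone}

\begin{lemma}\label{lem:tone}
For every $\tau>0$ one has $\omega_*\le(n+2)\tau$ and $\omega_*\le\mu\tau+\mu^2-\gamma_*$. Moreover, $\omega_*-\mu\tau\to\mu^2-\gamma_*$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}
The two upper bounds come from the trial functions $x_1$ and $\psi$. If $u_\tau$ is a normalized eigenfunction for $\omega_*$, then
\[
 \|D^2u_\tau\|^2+\tau\bigl(\|\nabla u_\tau\|^2-\mu\bigr)=\omega_*-\mu\tau\le\mu^2-\gamma_*,
\]
and both terms on the left are nonnegative. Hence every sequence $\tau\to\infty$ has a subsequence along which $u_\tau$ converges, weakly in $H^2$ and strongly in $H^1$, to a normalized first Neumann eigenfunction. Lower semicontinuity and \eqref{eq:gamma} give $\liminf(\omega_*-\mu\tau)\ge\mu^2-\gamma_*$.
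\end{proof}

\subsection{The plate modes}
The form of the fundamental modes is due to Chasman \cite{Ch2}. We include a short proof of the properties that we need.

\begin{lemma}\label{lem:modes}
The eigenspace $\mathcal E$ of $\omega_*$ is spanned by $\phi_j=\rho(|x|)x_j/|x|$, $1\le j\le n$. These functions are smooth on $\overline B$, and
\[
 \rho(1)\ne0,\qquad\rho'(1)\ne0.
\]
\end{lemma}

\begin{proof}
Suppose that $\int_Bu=0$ and $\int_B\nabla u=0$. Poincar\'e's inequality, applied to $u$ and to $\nabla u$, gives $\Q_B(u)\ge(\mu^2+\mu\tau)\|u\|^2$. By Lemma~\ref{lem:tone}, $\omega_*<\mu^2+\mu\tau$. Therefore the map $u\mapsto\int_B\nabla u$ is injective on $\mathcal E$. It is $O(n)$-equivariant and $\R^n$ is irreducible, so it is an isomorphism onto $\R^n$. Its inverse defines an $O(n)$-equivariant vector field $(\phi_1,\dots,\phi_n)$, which must be radial. Since $\int_B\partial_1\phi_1\ne0$, the divergence theorem gives $\rho(1)\neq0$.

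Define $\alpha,\beta>0$ by $\beta^2-\alpha^2=\tau$ and $\alpha^2\beta^2=\omega_*$. The eigenvalue equation is $(\Delta+\alpha^2)(\Delta-\beta^2)\phi_j=0$, so
\[
 \rho(r)=c_1J(\alpha r)+c_2I(\beta r),\qquad I(z)=z^{1-n/2}I_{n/2}(z).
\]
The inequality $\alpha^2(\alpha^2+\tau)<\mu(\mu+\tau)$ shows that $\alpha<\sqrt\mu$, so $J'(\alpha)>0$. Differentiating \eqref{eq:bessel} gives
\[
 (z^{n+1}J'')'=-z^{n-1}(z^2J)'<0\qquad(0<z<\sqrt\mu),
\]
whence $J''(\alpha)<0$. The power series of $I$ shows that $I'(\beta),I''(\beta)>0$. One of the natural boundary conditions is $\partial_r^2\phi_j=0$, that is, $\rho''(1)=0$. It forces $c_1c_2>0$, and therefore $\rho'(1)\ne0$.
\end{proof}

We next record how the eigenspace splits when the ball is elongated. Put
\[
 A_\varepsilon=\operatorname{diag}(e^{(n-1)\varepsilon},e^{-\varepsilon},\dots,e^{-\varepsilon}),\qquad\det A_\varepsilon=1.
\]

\begin{lemma}\label{lem:stretch}
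There are a bounded quadratic form $\dot\Q$ on $H^2(B)$ and a number $\kappa>0$ such that
\[
 \Q_{A_\varepsilon B}(v\circ A_\varepsilon^{-1})=\Q_B(v)+\varepsilon\dot\Q(v)+O(\varepsilon^2)\|v\|_{H^2}^2
\]
and
\[
 \dot\Q\Bigl(\sum_j\xi_j\phi_j\Bigr)=\kappa\Bigl(\sum_{j\ge2}\xi_j^2-(n-1)\xi_1^2\Bigr).
\]
\end{lemma}

\begin{proof}
Put $q(f)=\int_B2|\nabla f|^2+\tau f^2$. A change of variables gives the expansion with
\[
 \dot\Q(v)=2\sum_{i\ge2}q(\partial_iv)-2(n-1)\,q(\partial_1v).
\]
By symmetry under the coordinate reflections, $\dot\Q$ is diagonal in the basis $(\phi_j)$. Write $\phi_j=\partial_jh$ with $h$ radial. The stated formula then holds with
\[
 \kappa=2q(\partial_1^2h)-2q(\partial_1\partial_2h).
\]
For some radial function $g$,
\[
 \partial_1^2h=\frac{\Delta h}n+gY_1,\qquad\partial_1\partial_2h=gY_2,
 \qquad Y_1=\frac{x_1^2}{|x|^2}-\frac1n,\quad Y_2=\frac{x_1x_2}{|x|^2}.
\]
Both $Y_1$ and $Y_2$ are spherical harmonics of degree two, and the ratio of their squared norms on the sphere is $2(n-1)/n\ge1$. Separation of variables gives $q(gY_1)\ge q(gY_2)$ and shows that $gY_1$ is $q$-orthogonal to radial functions. Thus $\kappa\ge2q(\Delta h)/n^2$. This is positive, because the smooth radial function $h$ is not constant and hence not harmonic.
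\end{proof}

\section{Proof of the smoothed two-centre inequality}

We truncate both densities at a common level, so that the constant part is integrated over $\Omega$ only once. This is the mass displacement of \cite{We,BH}, written in the positive-part form that Pigazzini \cite[\S3]{Pi} uses for folded conformal maps.

\begin{proof}[Proof of Theorem~\ref{thm:trunc}]
Let $0\le\lambda\le\mu$, and put
\[
 f=N_\lambda-N_\lambda(1),\qquad f_a=f(\cdot-a),\qquad M=\max\{f_a,f_b\}.
\]
By \eqref{eq:mono}, $f$ is positive in $B$ and negative outside $\overline B$, and
\begin{equation}\label{eq:slope}
 |f(x)|\ge c\min\{\,\bigl||x|-1\bigr|,1\}.
\end{equation}
The constants $c,C$ in this proof depend only on $n$. Denote the left side of \eqref{eq:trunc} by $\mathcal I$. Then
\begin{equation}\label{eq:baseline}
 \mathcal I\le2|B|\,N_\lambda(1)+\int_{\R^n}(P_sM)_+ .
\end{equation}
We have $(P_sM)_+\le P_s(M_+)$, and $P_s$ preserves integrals. Also
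\[
 M_+=(f_a)_++(f_b)_+-\min\{f_a,f_b\}_+ .
\]
Together with \eqref{eq:mean}, this gives
\begin{equation}\label{eq:overlap}
 \mathcal I\le2(\mu-\lambda)\int_BG^2-\int_{\R^n}\min\{f_a,f_b\}_+ .
\end{equation}
Case (a) follows. For case (b), take $\lambda=\mu-\gamma s$ and fix $\delta\in(0,1)$, to be chosen below.

\emph{Overlapping centres.} Suppose that $|a-b|\le2-\delta$. On the ball of radius $\delta/4$ about the midpoint of $a$ and $b$, both $f_a$ and $f_b$ are at least $c\delta$. Hence \eqref{eq:overlap} gives $\mathcal I\le C\gamma s-c\delta^{n+1}$, which is negative for small $s$.

\emph{Separated centres.} Suppose that $|a-b|>2-\delta$. Let $H$ be the half-space of points closer to $a$ than to $b$, and let $d(x)$ be the distance to $\partial H$. The function $M-f_a$ is nonnegative, is uniformly Lipschitz, and vanishes on $H$. For $x\in H$ it follows that
\[
 0\le P_sM(x)-P_sf_a(x)\le C\,\mathbb E\bigl(\sqrt s\,Z_1-d(x)\bigr)_+\le C\sqrt s\,e^{-d(x)^2/2s}.
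\]
Moreover, $P_sM\le M+C\sqrt s=f_a+C\sqrt s$ on $H$. By \eqref{eq:slope}, for small $s$ the function $(P_sM)_+$ vanishes on $H$ outside the ball $\{|x-a|\le1+C\sqrt s\}$.

The centre $a$ is at distance more than $1-\delta/2$ from $\partial H$. The slice of this ball by $\{d=t\}$ therefore has squared radius at most
\[
 (1+C\sqrt s)^2-(1-\delta/2-t)_+^2\le C(\delta+\sqrt s+t).
\]
Integrating over the slices, and arguing in the same way on the other half-space, we obtain
\begin{equation}\label{eq:separated}
 \int_{\R^n}(P_sM)_+\le2\int_{\R^n}(P_sf)_++Cs\,(\delta+\sqrt s)^{(n-1)/2}.
\end{equation}

\emph{A single centre.} Since $f\in C^{1,1}$, we have $|P_sf-f|\le Cs$. By \eqref{eq:slope}, $P_sf$ and $f$ have the same sign outside a shell of width $Cs$ about $\partial B$, and in that shell both are $O(s)$. Thus
\[
 \int_{\R^n}(P_sf)_+\le\int_BP_sf+Cs^2 .
\]
Now $N_\lambda=N_\mu+\gamma sG^2$. The quotient $(P_sN_\mu-N_\mu)/s$ is bounded and converges pointwise in $B$ to $\frac12\Delta N_\mu$. By \eqref{eq:mono} and \eqref{eq:gamma},
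\[
 \frac12\int_B\Delta N_\mu=\frac12|\partial B|\,N_\mu'(1)=-\gamma_*\int_BG^2 .
\]
Using \eqref{eq:mean}, we conclude that
\[
 \int_BP_sN_\lambda=s(\gamma-\gamma_*)\int_BG^2+o(s).
\]

Substitution in \eqref{eq:separated} and \eqref{eq:baseline} gives, for separated centres,
\[
 \frac{\mathcal I}s\le2(\gamma-\gamma_*)\int_BG^2+C(\delta+\sqrt s)^{(n-1)/2}+o(1),
\]
where the error does not depend on $a$, $b$ or $\Omega$. Choosing first $\delta$ and then $s_0$ small makes $\mathcal I$ negative for both positions of the centres.
\end{proof}

\section{Chains of balls}

Arrieta, Ferraresso and Lamberti \cite{AFL} studied the limiting spectrum of free plates joined by thin channels. Here we need the sign of the first correction, and we obtain it by a direct estimate of the quadratic form.

\begin{proposition}\label{prop:chain}
For every $\tau>0$ and $k\ge2$ there is a contractible Lipschitz domain $\Omega$ with $|\Omega|>k|B|$ and $\omega_k(\Omega,\tau)>\omega_*(\tau)$.
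\end{proposition}

\begin{proof}
Constants in this proof may depend on $n$, $k$ and $\tau$. Let $\rho$ and $\kappa$ be as in Lemmas~\ref{lem:modes} and~\ref{lem:stretch}, and put
\[
 m=2\min\{\tau\rho(1)^2,\rho'(1)^2\}>0 .
\]
Fix $\ell>0$ so small that
\begin{equation}\label{eq:ell}
 16\,\omega_*\ell^2\le\tau,\qquad
 \frac m{16\ell}-8\,\omega_*\ell\rho(1)^2\ge n\kappa .
\end{equation}
All limits below are taken as $\varepsilon\to0$ with $\ell$ fixed.

\emph{The domain.} Write $x=(x_1,x')$, and let $D\subset\R^{n-1}$ be the ball of measure $\varepsilon$ centred at the origin. Put
\[
 B_i=B+i(2+\ell)\mathbf e_1,\qquad
 U=\bigcup_{i=1}^kB_i\ \cup\ \bigl((2+\ell,k(2+\ell))\times D\bigr),\qquad
 \Omega=A_\varepsilon U.
\]
The cylinder meets the spheres transversally, so $\Omega$ is Lipschitz. It retracts onto a segment of the axis, and $|\Omega|=|U|>k|B|$.

For $v\in H^2(U)$ set
\[
 \mathcal R(v)=\Q_\Omega(v\circ A_\varepsilon^{-1})-\omega_*\int_Uv^2 .
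\]
We claim that, for small $\varepsilon$, $\mathcal R(v)>0$ whenever $v\ne0$ has mean zero on every $B_i$. These $k$ conditions are satisfied by some nonzero combination of the first $k+1$ eigenfunctions of $\Omega$, composed with $A_\varepsilon$. The claim therefore implies $\omega_k(\Omega,\tau)>\omega_*$.

\emph{The bridges.} Let $v_i\in H^2(B)$ be the translate of $v|_{B_i}$, and let $V=(v_1,\dots,v_k)$. For $x'\in D$ put $x^\pm=(\pm\sqrt{1-|x'|^2},x')\in\partial B$. Using traces, define
\begin{align*}
 \mathcal S(V)&=\sum_{i<k}\int_D\tau\bigl(v_{i+1}(x^-)-v_i(x^+)\bigr)^2
   +\bigl(\partial_1v_{i+1}(x^-)-\partial_1v_i(x^+)\bigr)^2\,dx',\\
 \mathcal M(V)&=\sum_{i<k}\int_Dv_i(x^+)^2\,dx'.
\end{align*}
The set $T=U\setminus\bigcup\overline{B_i}$ is a union of segments parallel to $\mathbf e_1$, each joining two consecutive balls. For small $\varepsilon$ their lengths are at most $2\ell$. Put
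\[
 E_T=\int_T(\partial_1^2v)^2+\tau(\partial_1v)^2.
\]
The Cauchy--Schwarz inequality on each segment gives
\[
 E_T\ge\frac{\mathcal S(V)}{2\ell},\qquad
 \int_Tv^2\le4\ell\,\mathcal M(V)+4\ell^2\int_T(\partial_1v)^2 .
\]
For small $\varepsilon$, the energy of $v\circ A_\varepsilon^{-1}$ on $A_\varepsilon T$ is at least $E_T/2$. By the first inequality in \eqref{eq:ell}, the contribution of $T$ to $\mathcal R(v)$ is therefore at least
\begin{equation}\label{eq:bridge}
 \frac{E_T}4-4\omega_*\ell\,\mathcal M(V)\ \ge\ \frac{\mathcal S(V)}{8\ell}-4\omega_*\ell\,\mathcal M(V).
\end{equation}
If $V=0$ and $v\ne0$, then $E_T>0$ and $\mathcal M(V)=0$, so the claim holds. From now on assume that $V\neq0$.

\emph{The balls.} Write $V=X+Y$, where $X_i=\sum_j\xi_{ij}\phi_j$ and each $Y_i$ is orthogonal in $L^2(B)$ to $\mathcal E$ and to the constants. Because of the spectral gap above $\omega_*$, there is $c_0>0$ such that
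\[
 \sum_i\bigl(\Q_B(v_i)-\omega_*\|v_i\|^2\bigr)
 =\sum_i\bigl(\Q_B(Y_i)-\omega_*\|Y_i\|^2\bigr)\ge c_0\|Y\|_{H^2}^2 .
\]
In Lemma~\ref{lem:stretch}, the mixed terms of $\varepsilon\dot\Q$ are bounded by
\[
 C\varepsilon|\xi|\,\|Y\|_{H^2}\le\frac{c_0}4\|Y\|_{H^2}^2+C\varepsilon^2|\xi|^2.
\]
For small $\varepsilon$, the contribution of the balls to $\mathcal R(v)$ is thus at least
\begin{equation}\label{eq:balls}
 \frac{c_0}2\|Y\|_{H^2}^2
 +\varepsilon\kappa\sum_i\Bigl(\sum_{j\ge2}\xi_{ij}^2-(n-1)\xi_{i1}^2\Bigr)-C\varepsilon^2|\xi|^2 .
\end{equation}

\emph{The mismatch at the bridges.} The trace operator maps $H^1(B)$ into $L^r(\partial B)$ for some $r>2$. Since $|D|\to0$, H\"older's inequality gives
\[
 \mathcal S(Y)+\mathcal M(Y)\le o(1)\|Y\|_{H^2}^2.
\]
At the points $\pm\mathbf e_1$ we have $\phi_1=\pm\rho(1)$ and $\partial_1\phi_1=\rho'(1)$, while $\phi_j=\partial_1\phi_j=0$ for $j\ge2$. Consequently
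\begin{align*}
 \mathcal S(X)&=\varepsilon\sum_{i<k}\Bigl(\tau\rho(1)^2(\xi_{i+1,1}+\xi_{i1})^2
   +\rho'(1)^2(\xi_{i+1,1}-\xi_{i1})^2\Bigr)+o(\varepsilon)|\xi|^2\\
 &\ge\varepsilon m\sum_{i=1}^k\xi_{i1}^2-o(\varepsilon)|\xi|^2,\\
 \mathcal M(X)&\le\varepsilon\rho(1)^2\sum_{i=1}^k\xi_{i1}^2+o(\varepsilon)|\xi|^2 .
\end{align*}
The lower bound uses $k\ge2$, so that every ball meets a bridge.

We also have $\mathcal S(V)\ge\frac12\mathcal S(X)-\mathcal S(Y)$ and $\mathcal M(V)\le2\mathcal M(X)+2\mathcal M(Y)$. Adding \eqref{eq:bridge} and \eqref{eq:balls}, and using the second inequality in \eqref{eq:ell}, we find
\[
 \mathcal R(v)\ge\Bigl(\frac{c_0}2-o(1)\Bigr)\|Y\|_{H^2}^2+\varepsilon\bigl(\kappa-o(1)\bigr)|\xi|^2 .
\]
The errors are independent of $v$, so the claim follows.
\end{proof}

\section{The range of small tension}

Affine functions have no bending energy. At small tension it is therefore advantageous to make the plate long in $k-1$ directions and thin in the others.

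\begin{proposition}\label{prop:small}
For $2\le k\le n$ and $0<\tau\le1$, one has $c\,\tau^{\vartheta_k}\le\Lambda_k(\tau)\le C\,\tau^{\vartheta_k}$, with $c,C$ depending only on $n$.
\end{proposition}

\begin{proof}
Put $d=k-1$, $\vartheta=\vartheta_k$ and $\mathcal V=k|B|$. The definition of $\vartheta$ is equivalent to
\begin{equation}\label{eq:theta}
 \frac{d\,\vartheta}4=\frac{(n-d)(1-\vartheta)}2 .
\end{equation}

\emph{The lower bound.} Let $\Omega$ be a box whose first $d$ sides have length $L=\mathcal V^{1/n}\tau^{-\vartheta/4}$ and whose other sides have length $h=\mathcal V^{1/n}\tau^{(1-\vartheta)/2}\le L$. By \eqref{eq:theta}, its volume is $\mathcal V$. Impose the $k$ conditions $\int u=0$ and $\int\partial_iu=0$ for $i\le d$. Expansion in cosines gives
\[
 \|u\|^2\le\frac{L^2}{\pi^2}\sum_{i\le d}\|\partial_iu\|^2+\frac{h^2}{\pi^2}\|\nabla u\|^2
 \le\frac{L^4}{\pi^4}\|D^2u\|^2+\frac{h^2}{\pi^2}\|\nabla u\|^2
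 \le C\tau^{-\vartheta}\Q_\Omega(u).
\]
Hence $\omega_k(\Omega,\tau)\ge c\,\tau^\vartheta$.

\emph{The upper bound.} Let $|\Omega|=\mathcal V$. Choose coordinates in which the centroid is the origin and
\[
 \int_\Omega x_ix_j=\mathcal V\sigma_i^2\delta_{ij},\qquad\sigma_1\ge\dots\ge\sigma_n>0 .
\]
The trial space spanned by $1,x_1,\dots,x_k$ gives $\omega_k\le\tau/\sigma_k^2$. This is the required bound if $\sigma_k\ge\tau^{(1-\vartheta)/2}$.

Suppose that $\sigma_k<\tau^{(1-\vartheta)/2}$. We apply Kr\"oger's argument \cite{Kr} in the first $d$ variables. Write $x=(x',x'')\in\R^d\times\R^{n-d}$. By Chebyshev's inequality,
\[
 \Omega'=\Omega\cap\{|x''|\le\sqrt{2n}\,\sigma_k\}
\]
has volume at least $\mathcal V/2$. Let $\mathcal W$ be the complex span of eigenfunctions for $\omega_0,\dots,\omega_{k-1}$. Let $(\chi_j)$ be an orthonormal basis of the restriction of $\mathcal W$ to $\Omega'$; it has at most $k$ elements. For $\zeta\in\R^d$ put $g_\zeta=e^{i\zeta\cdot x'}$. Then
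\[
 \operatorname{dist}_{L^2(\Omega)}(g_\zeta,\mathcal W)^2
 \ge\frac{\mathcal V}2-\sum_j\bigl|\langle g_\zeta,\chi_j\rangle_{L^2(\Omega')}\bigr|^2 .
\]
Plancherel's theorem in $x'$ and the Cauchy--Schwarz inequality in $x''$ give
\[
 \int_{\R^d}\bigl|\langle g_\zeta,\chi_j\rangle_{L^2(\Omega')}\bigr|^2\,d\zeta\le C\sigma_k^{n-d}.
\]
Average over a ball of radius $C\sigma_k^{(n-d)/d}$, with $C$ large. This yields a $\zeta$ for which the squared distance is at least $\mathcal V/4$, and $|\zeta|\le C\tau^{\vartheta/4}$ by \eqref{eq:theta}. Expanding $g_\zeta$ in eigenfunctions, we obtain
\[
 \frac{\mathcal V}4\,\omega_k\le\Q_\Omega(g_\zeta)=\mathcal V\bigl(|\zeta|^4+\tau|\zeta|^2\bigr)\le C\tau^\vartheta .
 \qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Strict inequality.} Take the domain $\Omega$ of Proposition~\ref{prop:chain}, and choose $r<1$ with $|r\Omega|=k|B|$. Comparing Rayleigh quotients gives
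\[
 \omega_k(r\Omega,\tau)\ge r^{-2}\omega_k(\Omega,\tau)>\omega_*(\tau).
\]
This proves (i).

\emph{The bound at all tensions.} Take $\lambda=\mu$. As $s$ ranges over $(0,1/\mu)$, the right side of \eqref{eq:tau} takes every positive value. Theorem~\ref{thm:trunc}(a) and Proposition~\ref{prop:fold} give the first assertion of (ii).

\emph{Large tension.} Fix $\gamma\in(0,\gamma_*)$ and take $\lambda=\mu-\gamma s$. The right side of \eqref{eq:tau} is continuous in $s$, and $s\tau\to1$ as $s\to0$. Thus every large $\tau$ arises from some small $s$. Theorem~\ref{thm:trunc}(b) and Proposition~\ref{prop:fold} give
\[
 \Lambda_2(\tau)\le\lambda\tau+\lambda^2+O(\tau^{-1})=\mu\tau+\mu^2-\gamma+o(1).
\]
Letting $\gamma\to\gamma_*$, we obtain $\limsup_{\tau\to\infty}(\Lambda_2-\mu\tau)\le\mu^2-\gamma_*$. On the other hand, $\Lambda_2\ge\omega_*=\mu\tau+\mu^2-\gamma_*+o(1)$ by Lemma~\ref{lem:tone}. This completes (ii).

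\emph{Small tension.} The two bounds in (iii) are Proposition~\ref{prop:small}. Since $\vartheta_k<1$ for $k\ge2$, while $\omega_*\le(n+2)\tau$, the ratio $\Lambda_k/\omega_*$ tends to infinity as $\tau\to0$.
\end{proof}

\end{document}
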